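\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,cite,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\hP}{\hat{\mathscr{P}}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\VS}{\mathscr{V}(\Sigma)}
\newcommand{\CS}{\mathrm{C}(\Sigma,\R)}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cone}{Cone}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Entropy and Thermodynamic Temperature on Arbitrary State Spaces: Existence Without Compactness}
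\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feinberg and Lavine proved that, on a compact space of material states, a Kelvin-Planck form of the Second Law is equivalent to the existence of continuous entropy and temperature functions obeying the Clausius-Duhem inequality. We remove compactness. A Kelvin-Planck condition that coincides with theirs on compact spaces is shown to be necessary and sufficient on every Hausdorff state space. The reformulation cannot be avoided: with the original condition the theorem is false on every noncompact paracompact space. We also determine the paracompact spaces on which it suffices to test the Second Law one state at a time. The metrizable ones are exactly those that are locally compact and separable.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The Kelvin-Planck Second Law forbids a cycle that takes in heat and gives none out. Continuum thermodynamics usually works with a different statement, the Clausius-Duhem inequality, according to which every process satisfies
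\begin{equation}\label{eq:words}
\bigl[\text{gain in the entropy of the body}\bigr]\ \geq\ \int\frac{dq}{T}.
\end{equation}
The second statement refers to two functions of the local material state, a specific entropy and a temperature $T$. Feinberg and Lavine \cite[Theorem 5.1]{FL1} showed that the first statement, suitably formulated, is equivalent to the existence of continuous functions for which \eqref{eq:words} holds. They need no equilibrium states and no reversible processes. They do need the space of states to be \emph{compact}.

The state spaces of familiar theories are not compact. The pressure and specific volume of an ideal gas range over an open quadrant. Deformation gradients range over the matrices of positive determinant. For a material with fading memory \cite{Coleman} the state includes a history, which belongs to an infinite-dimensional Hilbert space, so even local compactness is lost. One can confine attention to a compact set of states, but the functions so obtained depend on the set chosen. It is then unclear whether the material has \emph{one} entropy and \emph{one} temperature scale that serve for all of its processes.

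This article settles that question. Fix a tolerance within which processes are not to be distinguished. Among the heat-absorbing, emission-free cycles that lie within this tolerance of a rescaled actual process, ask how much heat can be absorbed at a given state. Theorem \ref{thm:main} says that, \emph{on any Hausdorff state space, entropy and temperature exist if and only if there is a tolerance for which this amount is finite at every state.} The amount is then the infimum of the temperatures that suitably normalized scales assign to the state. On a compact space the condition is equivalent to that of Feinberg and Lavine, so their theorem is a special case.

We then show how far weaker conditions can go. For a metrizable state space $\Sigma$, with the conditions defined in Section \ref{sec:KP}, the outcome is as follows.
\begin{center}
\begin{tabular}{l|l}
Kelvin-Planck condition & Ensures existence for all theories on $\Sigma$\\ \hline
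original & iff $\Sigma$ is compact\\
statewise & iff $\Sigma$ is locally compact and separable\\
uniform & always
\end{tabular}
\end{center}
Theorems \ref{thm:statewise} and \ref{thm:original} give the corresponding classifications for paracompact spaces and, if a compact space of internal variables may be adjoined, for all completely regular spaces.

\section{Some Background}

The Hahn-Banach approach to thermodynamic temperature is due to Feinberg and Lavine \cite{FL83} and, independently, to \v{S}ilhav\'y \cite{Silhavy}. The simultaneous construction of local entropy and temperature appeared in \cite{FL86} and was given its present form in \cite{FL1}. Uniqueness is studied in \cite{FL2}, and \cite{FL26} is a recent review.

Remark 3.2 of \cite{FL1} warns that some of the theory needs modification on locally compact spaces. It refers to Appendix E of \cite{FL83} for a treatment of such spaces that is limited to cyclic processes, and hence to temperature without entropy. We know that appendix only through this description, and we claim no priority in the cyclic, locally compact case. We know of no earlier necessary and sufficient Kelvin-Planck condition for the Clausius-Duhem inequality on general state spaces.

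\begin{rem}
Separation of cones by strictly positive functionals is also central to arbitrage theory, through the theorems of Kreps \cite{Kreps} and Yan \cite{Yan}. Abstract versions, under Lindel\"of-type and summability hypotheses, are in \cite{JNS,Rokhlin,PT}. Our statewise condition is the analogue of Kreps's ``no free lunch,'' and our use of a bound for each state parallels Yan's use of a bound for each event. The countable summation in the sufficiency half of Theorem \ref{thm:statewise}, and in Proposition \ref{prop:Lip}, is an adaptation of their argument. What we add is a criterion that needs no countability or summability hypothesis, together with converse theorems that identify the state spaces on which the Kreps-Yan type of condition suffices.
\end{rem}

\begin{rem}
The converse theorems draw on general topology. The $\sigma$-property of $\CS$, which enters through Example \ref{ex:B}, was studied by Hager \cite{Hager}, who showed that it forces a metrizable space to be locally compact. Definition \ref{def:exh} is a strengthening of the covering property of Hurewicz. The use of a compact factor in Lemma \ref{lem:Lind} is modeled on Tamano's characterization of paracompactness \cite{Tamano}. That an uncountable discrete set can obstruct strictly positive separation is known from \cite[Example 2.1]{JNS}.
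\end{rem}

\section{Thermodynamical Theories}

We use the framework of \cite{FL1}, with compactness required of each process separately and no longer of the state space.

\subsection{State Spaces and Processes}

A \emph{state space} is any nonempty Hausdorff space $\Sigma$. We write $\CS$ for its continuous real functions, bounded or not, and $\sM(\Sigma)$ for its finite signed regular (Radon) Borel measures of compact support. The nonnegative members of $\sM(\Sigma)$ form $\sM_+(\Sigma)$, those of total mass zero form $\sM^\circ(\Sigma)$, and $\delta_\sigma$ is the Dirac measure at $\sigma$.

A \emph{process} is recorded as an element $(\Delta m,q)$ of
\[
\VS:=\sM^\circ(\Sigma)\oplus\sM(\Sigma).
\]
For a Borel set $\Lambda$, the number $\Delta m(\Lambda)$ is the gain in the mass of material with states in $\Lambda$, and $q(\Lambda)$ is the net heat supplied from outside the body to material in those states. The process is \emph{cyclic} if $\Delta m=0$. The cycles that emit no heat form the convex cone
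\[
\sN:=\{(0,\nu):\nu\in\sM_+(\Sigma)\}.
\]

We give $\VS$ the weak-star topology generated by the functionals
\begin{equation}\label{eq:f}
f_{\eta,\beta}(v,w):=\int_\Sigma\beta\,dw-\int_\Sigma\eta\,dv,\qquad \eta,\beta\in\CS.
\end{equation}
These form a vector space, so they are all of the continuous linear functionals on $\VS$. Note that $f_{\eta,\beta}(0,\delta_\sigma)=\beta(\sigma)$. The topology is locally convex. We shall not need it to be Hausdorff.

\subsection{Definition of a Thermodynamical Theory}

\begin{definition}
A \textbf{thermodynamical theory} $(\Sigma,\sP)$ is a state space together with a nonempty set $\sP\subset\VS$ for which $\hP:=\cl(\Cone(\sP))$ is convex. Here $\Cone(\sP):=\{\alpha p:\alpha\geq0,\ p\in\sP\}$. A \textbf{Clausius-Duhem pair} for the theory consists of continuous functions $\eta:\Sigma\to\R$ and $T:\Sigma\to(0,\infty)$ such that
\begin{equation}\label{eq:CD}
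\int_\Sigma\eta\,d(\Delta m)\ \geq\ \int_\Sigma\frac{dq}{T},\qquad\forall\,(\Delta m,q)\in\sP.
\end{equation}
\end{definition}

We call a pair $(\eta,\beta)$ of continuous functions \emph{admissible} if $f_{\eta,\beta}\leq0$ on $\sP$, or equivalently on $\hP$. We call it \emph{nonnegative} if $\beta\geq0$. A Clausius-Duhem pair is thus the same thing as an admissible pair in which $\beta=1/T$ is everywhere positive.

\begin{rem}
The theory \emph{generated} by a list of processes is the one in which $\sP$ consists of their finite nonnegative linear combinations. All of our counterexamples are of this kind. They have the physical Properties 1--4 in the appendix of \cite{FL1}, since each process $p$ can be given the history $t\mapsto(t/d)p$, $0\leq t\leq d$, for every duration $d>0$.
\end{rem}

\section{Three Kinds of Kelvin-Planck Theory}\label{sec:KP}

Following \cite{FL1}, we call $(\Sigma,\sP)$ a \textbf{Kelvin-Planck theory} if
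\begin{equation}\label{eq:KP}
\hP\cap\sN=\{0\}.
\end{equation}
Two examples will show why more is needed when $\Sigma$ is not compact. The first modifies Example 4.1 of \cite{FL1}.

\begin{example}[\emph{An approach to perfect efficiency that \eqref{eq:KP} fails to detect}]\label{ex:A}
Suppose that $\Sigma$ carries an unbounded continuous function $\varphi$. Choose states $a_0,a_1,\dots$ along which $|\varphi|$ increases strictly to infinity. Composing $|\varphi|$ with a piecewise linear function, we get a continuous function
\begin{equation}\label{eq:u}
u:\Sigma\to[0,\infty)\quad\text{with}\quad u(a_n)=n,\qquad n=0,1,2,\dots
\end{equation}
Consider the theory generated by the cycles
\begin{equation}\label{eq:exA}
(0,\ n\delta_{a_0}+n\delta_{a_n}-\delta_{a_1}),\qquad n\geq2.
\end{equation}
The $n$th cycle absorbs $2n$ units of heat and emits one. There is no Clausius-Duhem pair, since \eqref{eq:CD} would give $n/T(a_0)\leq1/T(a_1)$ for all $n$.

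Nevertheless \eqref{eq:KP} holds. Let $g:=\min(u,1/u)$, with $g=0$ where $u=0$, and let $h:=\max(1-u,-1)$. These functions are continuous, and both have integral zero against each heating measure in \eqref{eq:exA}. If $(0,\nu)\in\hP\cap\sN$, they therefore have integral zero against $\nu$. Choose $R\geq1$ with $u\leq R$ on the support of $\nu$. The function $h+2Rg$ is positive wherever $u\leq R$, so $\nu=0$.
\end{example}

In this example the heat absorbed at the receding states $a_n$ keeps the rescaled cycles from converging. Yet absorbing additional heat should not make an engine more acceptable to the Second Law. The next definition takes this into account.

By a \emph{tolerance} we mean an open, convex, symmetric neighborhood $U$ of $0$ in $\VS$. For a nonempty Borel set $\Lambda\subset\Sigma$ let
\begin{equation}\label{eq:Q}
Q_U(\Lambda):=\sup\{\nu(\Lambda):\ \nu\in\sM_+(\Sigma),\ (0,\nu)\in\hP+U\},
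\end{equation}
and write $Q_U(\sigma)$ for $Q_U(\{\sigma\})$. Because $U$ is open, $\hP+U=\Cone(\sP)+U$. So $Q_U(\Lambda)$ measures how much heat can be absorbed in $\Lambda$ by an emission-free cycle that agrees, to within $U$, with a rescaled process of the theory.

\begin{definition}\label{def:KP}
A thermodynamical theory is a \textbf{statewise Kelvin-Planck theory} if for each state $\sigma$ there is a tolerance $U$ with $Q_U(\sigma)<\infty$. It is a \textbf{uniform Kelvin-Planck theory} if there is a tolerance $U$ with $Q_U(\sigma)<\infty$ for every state $\sigma$.
\end{definition}

Only the tolerance is uniform. The function $\sigma\mapsto Q_U(\sigma)$ is not assumed to be bounded, locally bounded or measurable.

The following observation will be used repeatedly. If $(\eta,\beta)$ is a nonnegative admissible pair and $\beta(\sigma)>0$, then
\begin{equation}\label{eq:easy}
Q_U(\sigma)\leq1/\beta(\sigma)\quad\text{for}\quad U:=\{|f_{\eta,\beta}|<1\}.
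\end{equation}
Indeed, each $\nu$ in \eqref{eq:Q} satisfies $\beta(\sigma)\nu(\{\sigma\})\leq f_{\eta,\beta}(0,\nu)<1$.

For the second example, recall that $\CS$ has the \emph{$\sigma$-property} if for every sequence $\varphi_1,\varphi_2,\dots$ in $\CS$ there are $H\in\CS$ and constants $C_n>0$ with $|\varphi_n|\leq C_nH$ for all $n$. The property fails for an infinite-dimensional Hilbert space. There $\varphi_n$ can be chosen unbounded on the (noncompact) closed ball of radius $1/n$ about the origin, whereas $H$ must be bounded near the origin.

\begin{example}[\emph{A statewise Kelvin-Planck theory without an entropy}]\label{ex:B}
Suppose that the $\sigma$-property fails for the sequence $(\varphi_n)$. Some $\varphi_n$ is then unbounded, so we have $u$ and $a_n$ as in \eqref{eq:u}. Put $\psi_n:=|\varphi_n-\varphi_n(a_0)|$, and consider the theory generated by
\[
(\delta_\sigma-\delta_{a_0},\ \psi_n(\sigma)\,\delta_{a_n}),\qquad\sigma\in\Sigma,\ n\geq1.
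\]
For each positive integer $k$ let
\[
\beta_k:=\max(k-u,0),\qquad\eta_k:=\sum_{1\leq n<k}(k-n)\psi_n.
\]
Then $\eta_k(\sigma)-\eta_k(a_0)=\eta_k(\sigma)\geq\psi_n(\sigma)\beta_k(a_n)$, so $(\eta_k,\beta_k)$ is admissible. At each state some $\beta_k$ is positive. By \eqref{eq:easy} the theory is a statewise Kelvin-Planck theory.

A Clausius-Duhem pair would satisfy $\psi_n\leq T(a_n)(\eta-\eta(a_0))$ for all $n$. Each $|\varphi_n|$ would then be dominated by a multiple of $1+|\eta|$, contrary to the choice of the sequence.
\end{example}

\section[The Hahn-Banach Theorem and the Uniform Second Law]{Hahn-Banach Equivalence of the Uniform Second Law and the Existence of Entropy and Temperature}

The following theorem is our main result. It makes no assumption of local compactness, separability or metrizability.

\begin{theorem}[Existence on an Arbitrary State Space]\label{thm:main}
For any thermodynamical theory $(\Sigma,\sP)$ the following are equivalent:
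\begin{enumerate}[(i)]
\item $(\Sigma,\sP)$ is a uniform Kelvin-Planck theory.
\item $(\Sigma,\sP)$ has a Clausius-Duhem pair.
\end{enumerate}
Moreover, if $Q_U(\sigma)<\infty$ for every $\sigma$, then for each nonempty Borel set $\Lambda$
\begin{equation}\label{eq:minimax}
Q_U(\Lambda)=\inf_{(\eta,T)}\ \sup_{\sigma\in\Lambda}T(\sigma),
\end{equation}
where the infimum is over the Clausius-Duhem pairs with $f_{\eta,1/T}\leq1$ on $U$.
\end{theorem}

Since no compact set is available to be separated from $\hP$, we use the form of the Hahn-Banach Theorem in which one of the two sets is open.

\begin{theorem}[Hahn-Banach]\label{thm:HB}
Let $W$ and $B$ be disjoint nonempty convex subsets of a real topological vector space, with $W$ open. There are a continuous linear functional $f$ and a number $\gamma$ such that $f<\gamma$ on $W$ and $f\geq\gamma$ on $B$.
\end{theorem}

This is \cite[Theorem 3.4(a)]{Rudin}. It is stated there for Hausdorff spaces, and the general case follows on passing to the quotient by the closure of $\{0\}$.

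Call a nonnegative admissible pair \emph{$U$-normalized} if $f_{\eta,\beta}\leq1$ on $U$. The $U$-normalized pairs form a convex set.

\begin{lemma}\label{lem:key}
Let $U$ be a tolerance, let $\Lambda$ be a nonempty Borel set, and let $0<t<\infty$. Then $Q_U(\Lambda)\leq t$ if and only if some $U$-normalized pair has $\beta\geq1/t$ on $\Lambda$.
\end{lemma}

\begin{proof}
Given such a pair, each $\nu$ in \eqref{eq:Q} satisfies $\nu(\Lambda)/t\leq f_{\eta,\beta}(0,\nu)\leq1$.

Conversely, suppose that $Q_U(\Lambda)\leq t$, and let
\[
W:=\hP-\sN+U,\qquad B:=\{(0,\nu)\in\sN:\nu(\Lambda)>t\}.
\]
Both sets are nonempty and convex, and $W$ is open. If $(0,\nu)$ belonged to both, there would be $\nu'\in\sM_+(\Sigma)$ with $(0,\nu+\nu')\in\hP+U$, although $(\nu+\nu')(\Lambda)>t$. So they are disjoint.

Take $f=f_{\eta,\beta}$ and $\gamma$ from Theorem \ref{thm:HB}. Since $0\in W$ we have $\gamma>0$, and we may assume that $\gamma=1$. Then $f<1$ on $U$. Also $f<1$ on the cone $\hP-\sN$, so $f\leq0$ there. This makes the pair admissible and nonnegative. Finally, if $\sigma\in\Lambda$ and $s>t$, then $(0,s\delta_\sigma)\in B$ and hence $s\beta(\sigma)\geq1$. Letting $s$ decrease to $t$ gives $\beta(\sigma)\geq1/t$.
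\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
That (ii) implies (i) follows from \eqref{eq:easy} with $\beta=1/T$.

To prove that (i) implies (ii), fix $U$ with $Q_U(\sigma)<\infty$ for all $\sigma$. Let $S$ be the set of functionals $f_{\eta,\beta}$ that come from $U$-normalized pairs. By Lemma \ref{lem:key},
\begin{equation}\label{eq:each}
\text{for each $\sigma\in\Sigma$ there is $f\in S$ with }f(0,\delta_\sigma)>0.
\end{equation}
As a weak-star neighborhood of $0$, the set $U$ contains the common kernel $Z$ of finitely many linear functionals. Every member of $S$ is bounded above on the subspace $Z$ and so vanishes on it. Since $Z$ has finite codimension, $S$ spans a finite-dimensional space.

Choose $U$-normalized pairs $(\eta_1,\beta_1),\dots,(\eta_r,\beta_r)$ whose functionals span that space, and let $(\eta,\beta)$ be their average. It too is $U$-normalized. Suppose that $\beta(\sigma)=0$. The $\beta_j$ are nonnegative, so all of them vanish at $\sigma$. Then every member of $S$ vanishes at $(0,\delta_\sigma)$, contrary to \eqref{eq:each}. Hence $\beta$ is everywhere positive, and $(\eta,1/\beta)$ is a Clausius-Duhem pair.

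It remains to prove \eqref{eq:minimax}. By Lemma \ref{lem:key} the left side does not exceed the right. For the reverse inequality suppose that $Q_U(\Lambda)<t<\infty$, and take a $U$-normalized pair $(\eta',\beta')$ with $\beta'\geq1/t$ on $\Lambda$. For $0<\varepsilon<1$ the pair $(1-\varepsilon)(\eta',\beta')+\varepsilon(\eta,\beta)$ is $U$-normalized. Its second component is positive, and the corresponding temperature is at most $t/(1-\varepsilon)$ on $\Lambda$. Now let $\varepsilon\to0$ and let $t$ decrease to $Q_U(\Lambda)$.
\end{proof}

The next proposition describes the two weaker conditions in similar terms. Part (a) is the argument of \cite{FL1}, applied to a compact subset. Part (c) shows that Theorem \ref{thm:main} contains the theorem of Feinberg and Lavine.

\begin{proposition}\label{prop:dual}
Let $(\Sigma,\sP)$ be a thermodynamical theory.
\begin{enumerate}[(a)]
\item It is a Kelvin-Planck theory if and only if, for each compact $C\subset\Sigma$, some admissible pair has $\beta>0$ on $C$.
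\item The following are equivalent:
\begin{enumerate}[(1)]
\item it is a statewise Kelvin-Planck theory;
\item for each $\sigma$, some nonnegative admissible pair has $\beta(\sigma)>0$;
\item $\cl(\hP-\sN)\cap\sN=\{0\}$;
\item $\cl(\hP-\sN)$ contains no element of the form $(0,\delta_\sigma)$.
\end{enumerate}
\item The uniform condition implies the statewise condition, which implies \eqref{eq:KP}. If $\Sigma$ is compact, all three are equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that such pairs exist. If $(0,\nu)\in\hP\cap\sN$, take $C$ to be the support of $\nu$. Then $\int\beta\,d\nu\leq0$ forces $\nu=0$.

Conversely, assume \eqref{eq:KP} and let $C$ be compact and nonempty. The set $B_C$ of all $(0,\nu)$ with $\nu$ a probability measure supported in $C$ is convex and weak-star compact. It misses the closed set $\hP$, so it misses $\hP+U$ for some tolerance $U$. Separate $\hP+U$ from $B_C$ by Theorem \ref{thm:HB}. As before, $\gamma>0$ and $f\leq0$ on $\hP$. The resulting admissible pair has $\beta\geq\gamma$ on $C$.

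(b) Lemma \ref{lem:key} shows that (1) implies (2). Assume (2), and let $\nu\in\sM_+(\Sigma)$ be nonzero. The pair associated with a point of the support of $\nu$ gives a functional that is positive at $(0,\nu)$ and nonpositive on $\cl(\hP-\sN)$. This proves (3), which clearly implies (4).

Assume (4), fix $\sigma$, and choose $U$ with $(0,\delta_\sigma)\notin\hP-\sN+U$. If a measure $\nu$ in \eqref{eq:Q} had $\nu(\{\sigma\})\geq1$, then $(0,\delta_\sigma)=(0,\nu)-(0,\nu-\delta_\sigma)$ would lie in that set. So $Q_U(\sigma)\leq1$, and (1) holds.

(c) The first implication is trivial, and the second follows from (b). Let $\Sigma$ be compact and assume \eqref{eq:KP}. Choose $U$ as in (a), with $C=\Sigma$. The convex set $\hP+U$ contains $0$ and misses $B_\Sigma$, so $Q_U(\Sigma)\leq1$.
\end{proof}

\begin{rem}[\emph{Interpretation of \eqref{eq:minimax}}]
The normalization $f_{\eta,1/T}\leq1$ on $U$ says that discrepancies within the tolerance are worth at most one unit of entropy. Formula \eqref{eq:minimax} then identifies $Q_U(\sigma)$, a quantity defined by heat receipt, with the greatest lower bound of the temperatures that can be assigned to $\sigma$.
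\end{rem}

\begin{rem}[\emph{Smoothness}]
Let $E$ be any linear subspace of $\CS$, and define tolerances by using only $\eta,\beta\in E$ in \eqref{eq:f}. The proof of Theorem \ref{thm:main} goes through unchanged, because it forms only finite linear combinations. The resulting uniform condition is thus equivalent to the existence of a Clausius-Duhem pair with $\eta$ and $1/T$ in $E$. On an open subset of $\R^n$, for instance, $E$ may consist of the $C^k$, the $C^\infty$, or the real-analytic functions. The $C^k$ variant for compact spaces is noted in \cite{FL1}.
\end{rem}

\section{State Spaces on Which the Weaker Laws Suffice}

The two conditions in Definition \ref{def:KP} differ in the order of their quantifiers. Whether the order matters is governed by the following property of $\Sigma$.

\begin{definition}\label{def:exh}
A state space is \textbf{exhaustible} if, for every sequence $\sU_1,\sU_2,\dots$ of open covers, there are open sets $O_1\subset O_2\subset\cdots$ with union $\Sigma$ such that each $O_n$ is covered by finitely many members of $\sU_n$.
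\end{definition}

A locally compact, $\sigma$-compact space is exhaustible, because it is an increasing union of open sets with compact closures. This includes every open or closed subset of $\R^n$. Taking all the covers equal shows that an exhaustible space is Lindel\"of, that is, every open cover has a countable subcover.

In the next two theorems, $K$ may be thought of as a space of internal variables adjoined to the state.

\begin{theorem}[Scope of the Statewise Law]\label{thm:statewise}
For a completely regular state space $\Sigma$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\Sigma$ is exhaustible.
\item For every compact state space $K$, every statewise Kelvin-Planck theory on $\Sigma\times K$ has a Clausius-Duhem pair.
\end{enumerate}
These imply the following statement, and they are equivalent to it if $\Sigma$ is paracompact:
\begin{enumerate}
\item[(iii)] Every statewise Kelvin-Planck theory on $\Sigma$ has a Clausius-Duhem pair.
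\end{enumerate}
If $\Sigma$ is metrizable, the three statements hold if and only if $\Sigma$ is locally compact and separable.
\end{theorem}

\begin{proof}
We first show that (i) implies (iii). By Proposition \ref{prop:dual}(b) and the Lindel\"of property, there is a sequence of nonnegative admissible pairs $(\eta_n,\beta_n)$ such that the $\beta_n$ have no common zero. Let $\sU_n$ consist of the sets $\{|\eta_n|+\beta_n<k\}$, $k=1,2,\dots$, and take $O_n$ from Definition \ref{def:exh}. There are constants $c_n>0$ with $c_n(|\eta_n|+\beta_n)\leq2^{-n}$ on $O_n$. The series
\[
\eta:=\sum_nc_n\eta_n,\qquad\beta:=\sum_nc_n\beta_n
\]
converge uniformly on each $O_m$. Their sums are therefore continuous, and $\beta>0$. The supports of any one process are compact and so lie in some $O_m$. Termwise integration gives \eqref{eq:CD} with $T=1/\beta$.

To get (ii) from (i), it is now enough to show that $\Sigma\times K$ is exhaustible. Let $\sU_n$ be open covers of $\Sigma\times K$. The open sets $G\subset\Sigma$ for which $G\times K$ is covered by finitely many members of $\sU_n$ form a cover of $\Sigma$, by compactness of $K$. Apply (i) to these covers, and use the sets $O_n\times K$.

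The converse implications are Proposition \ref{prop:converse} in the Appendix.

Finally, let $\Sigma$ be metrizable, and hence paracompact. If it is locally compact and separable, it is $\sigma$-compact and so exhaustible. If it is exhaustible, it is Lindel\"of and so separable. Suppose that it is exhaustible and that some state $\sigma$ has no compact neighborhood. Let $B_n$ be the closed ball of radius $1/n$ about $\sigma$, and choose an open cover $\sU_n$ of $\Sigma$ with no finite subfamily covering $B_n$. The state $\sigma$ lies in some $O_m$, so $B_n\subset O_m\subset O_n$ for large $n$. This is a contradiction.
\end{proof}

\begin{theorem}[Scope of the Original Law]\label{thm:original}
For a completely regular state space $\Sigma$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\Sigma$ is compact.
\item For every compact state space $K$, every Kelvin-Planck theory on $\Sigma\times K$ has a Clausius-Duhem pair.
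\end{enumerate}
If $\Sigma$ is paracompact, they are also equivalent to:
\begin{enumerate}
\item[(iii)] Every Kelvin-Planck theory on $\Sigma$ has a Clausius-Duhem pair.
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) is the theorem of Feinberg and Lavine, recovered above, and (ii) contains (iii). Suppose that (ii) holds, or that (iii) holds and $\Sigma$ is paracompact. Statewise Kelvin-Planck theories satisfy \eqref{eq:KP}, so $\Sigma$ is exhaustible by Theorem \ref{thm:statewise}. In particular it is Lindel\"of. By Example \ref{ex:A}, every continuous function on $\Sigma$ is bounded. Lemma \ref{lem:top} shows that $\Sigma$ is compact.
\end{proof}

For general spaces the factor $K$ cannot be omitted from either theorem, as Example \ref{ex:omega} shows.

Although \eqref{eq:KP} alone is insufficient, it does suffice for theories with enough dissipative cycles.

\begin{corollary}\label{cor:friction}
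Let $(\Sigma,\sP)$ be a Kelvin-Planck theory with $\Sigma$ locally compact and $\sigma$-compact. Suppose that there is a compact set $C$ such that, for each $\sigma\notin C$, the cone $\hP$ contains a cycle $(0,\nu_\sigma-\delta_\sigma)$ with $\nu_\sigma\in\sM_+(\Sigma)$ supported in $C$. Then the theory has a Clausius-Duhem pair.
\end{corollary}

\begin{proof}
Given a state $\sigma_0$, Proposition \ref{prop:dual}(a) provides an admissible pair with $\beta>0$ on $C\cup\{\sigma_0\}$. For $\sigma\notin C$, admissibility gives $\beta(\sigma)\geq\int\beta\,d\nu_\sigma\geq0$. So the statewise condition holds, and Theorem \ref{thm:statewise} applies.
\end{proof}

The choice $\nu_\sigma=0$ is allowed. It describes a cycle, such as stirring, in which work is done on the body and leaves it as heat at the state $\sigma$.

One might hope to rescue the weaker laws by taking closures in a better topology. That is impossible.

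\begin{corollary}\label{cor:nogo}
Let $\Sigma$ be paracompact, and let $\tau$ be any vector space topology on $\VS$.
\begin{enumerate}[(a)]
\item If the theories on $\Sigma$ that have a Clausius-Duhem pair are exactly those with $\cl_\tau(\Cone(\sP))\cap\sN=\{0\}$, then $\Sigma$ is compact.
\item If they are exactly those with $\cl_\tau(\Cone(\sP)-\sN)\cap\sN=\{0\}$, then $\Sigma$ is exhaustible.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\eta,\beta\in\CS$ with $\beta>0$. The half-space $\sP:=\{f_{\eta,\beta}\leq0\}$ defines a theory with a Clausius-Duhem pair. Under either hypothesis, therefore, $\sP$ is not $\tau$-dense. A discontinuous linear functional has a dense kernel, so $f_{\eta,\beta}$ is $\tau$-continuous.

Every functional \eqref{eq:f} is a difference of two with positive $\beta$. Hence $\tau$ is at least as fine as the weak-star topology, and $\tau$-closures lie inside weak-star closures. In case (a), every Kelvin-Planck theory then has a Clausius-Duhem pair. In case (b), every statewise Kelvin-Planck theory has one, by Proposition \ref{prop:dual}(b). Now apply Theorems \ref{thm:original} and \ref{thm:statewise}.
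\end{proof}

On a separable Hilbert space of histories, then, no fixed topology will do. There is nevertheless a state-by-state test, which involves only sequences, if a metric may be chosen to suit the theory. Given a metric $d$ inducing the topology of $\Sigma$, and a reference state $o$, consider the Kantorovich-Rubinstein norm
\[
\|\mu\|_d:=\sup\Bigl\{\int_\Sigma\varphi\,d\mu:\ |\varphi(o)|\leq1,\ \varphi\text{ is 1-Lipschitz for }d\Bigr\}
\]
on $\sM(\Sigma)$. Give $\VS$ the norm $\|v\|_d+\|w\|_d$, and let $\sP^*$ be the convex cone generated by $\sP$.

\begin{proposition}\label{prop:Lip}
For a thermodynamical theory on a separable metric space $(\Sigma,d)$ the following are equivalent:
\begin{enumerate}[(i)]
\item No sequence in $\sP^*-\sN$ converges in norm to an element $(0,\delta_\sigma)$.
\item There is a Clausius-Duhem pair with $\eta$ and $1/T$ Lipschitz for $d$.
\end{enumerate}
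Consequently a Clausius-Duhem pair exists if and only if (i) holds for some metric inducing the topology of $\Sigma$.
\end{proposition}

\begin{proof}
Under (ii), the functional $f_{\eta,1/T}$ is norm-continuous, nonpositive on $\sP^*-\sN$, and positive at each $(0,\delta_\sigma)$. This gives (i).

For the converse, let $\ell$ be a bounded linear functional on $\sM(\Sigma)$. The function $\varphi(\sigma):=\ell(\delta_\sigma)$ is Lipschitz, because $\|\delta_\sigma-\delta_{\sigma'}\|_d\leq d(\sigma,\sigma')$. Finitely supported measures are norm-dense, as one sees by partitioning a compact support into Borel sets of small diameter. So $\ell(\mu)=\int\varphi\,d\mu$ for all $\mu$. A bounded functional on $\VS$ extends to one on $\sM(\Sigma)\oplus\sM(\Sigma)$, and therefore has the form \eqref{eq:f} with $\eta$ and $\beta$ Lipschitz.

Assume (i). For each $\sigma$, separate $(0,\delta_\sigma)$ from the sum of $\sP^*-\sN$ and a small open ball. This gives a nonnegative admissible Lipschitz pair with $\beta(\sigma)>0$. Since $\Sigma$ is Lindel\"of, there is a sequence of such pairs in which the $\beta_n$ have no common zero. Scale the $n$th pair so that its Lipschitz constants and its absolute values at $o$ are at most $2^{-n}$. The sum of the pairs converges uniformly on bounded sets and yields (ii).

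For the last assertion, note that for any Clausius-Duhem pair the functions $\eta$ and $1/T$ are Lipschitz for the metric
\[
d(\sigma,\sigma')+|\eta(\sigma)-\eta(\sigma')|+|1/T(\sigma)-1/T(\sigma')|,
\]
which induces the same topology as $d$.
\end{proof}

\section{Concluding Remarks}

Continuous entropy and temperature functions can be deduced from a Kelvin-Planck Second Law on any Hausdorff state space. As in \cite{FL1}, neither equilibrium nor reversibility plays a part. The law required is the uniform one, and since it is equivalent to the conclusion, it cannot be weakened.

The results also separate two services that compactness performs in the original theorem. It prevents heat absorbed at remote states from concealing an approach to perfect efficiency, as happens in Example \ref{ex:A}. It also allows pairs of functions suited to individual states to be combined into a single pair, which cannot be done in Example \ref{ex:B}. On an open subset of $\R^n$ only the first difficulty arises, and the statewise law removes it. On an infinite-dimensional Hilbert space both arise.

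\appendix
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\section*{Appendix: The Necessity of Exhaustibility}
\addcontentsline{toc}{section}{Appendix: The Necessity of Exhaustibility}

Here we complete the proofs of Theorems \ref{thm:statewise} and \ref{thm:original}. Throughout, $\Sigma$ is completely regular, and (ii) and (iii) are the statements so labeled in Theorem \ref{thm:statewise}. Taking $K$ to be a point shows that (ii) implies (iii).

\begin{lemma}\label{lem:extent}
If (iii) holds, then $\CS$ has the $\sigma$-property and every closed discrete subset of $\Sigma$ is countable.
\end{lemma}

\begin{proof}
The first assertion follows from Example \ref{ex:B}. Suppose that $D$ is an uncountable closed discrete set. Fix distinct states $a$ and $b$, and consider the theory generated by
\[
\Bigl(\delta_a-\delta_b,\ \sum_{x\in F}\delta_x\Bigr),\qquad F\subset D\text{ finite}.
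\]
Choose a continuous $\eta$ with $\eta(a)-\eta(b)=1$. For any state $\sigma$ the set $D\setminus\{\sigma\}$ is closed, so some continuous $\beta:\Sigma\to[0,1]$ vanishes on it and has $\beta(\sigma)=1$. The pair $(\eta,\beta)$ is admissible, and so the statewise condition holds. For a Clausius-Duhem pair, however, the sums $\sum_{x\in F}1/T(x)$ would be bounded independently of $F$. That is impossible for uncountably many positive numbers.
\end{proof}

\begin{lemma}\label{lem:Lind}
If (ii) holds, or if (iii) holds and $\Sigma$ is paracompact, then $\Sigma$ is Lindel\"of.
\end{lemma}

\begin{proof}
Let $\sU$ be an open cover. In the paracompact case, take a locally finite refinement by nonempty open sets and choose a point in each. The chosen points form a closed discrete set, which is countable by Lemma \ref{lem:extent}. Each is chosen only finitely often. So the refinement is countable, and $\sU$ has a countable subcover.

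Now assume (ii). For each $x\in\Sigma$ choose a continuous $\varphi_x:\Sigma\to[0,1]$ that equals $1$ at $x$ and vanishes outside some member of $\sU$. Let $K$ be the compact cube $[0,1]^\Sigma$, and put $\Phi(y):=(\varphi_x(y))_{x\in\Sigma}\in K$. On $\Sigma\times K$ consider the theory generated by
\[
\bigl(\delta_{(y,0)}-\delta_{(y,\Phi(y))},\ \delta_{(y,0)}\bigr),\qquad y\in\Sigma.
\]
For each $x$, the functions $\eta_x(y,k):=-k_x$ and $\beta_x(y,k):=\varphi_x(y)$ form a nonnegative admissible pair, and $\beta_x=1$ on $\{x\}\times K$. So the statewise condition holds, and (ii) provides a Clausius-Duhem pair $(\eta,T)$.

Put $\zeta(y,k):=\eta(y,0)-\eta(y,k)$ and $b(y):=1/T(y,0)$. Then
\begin{equation}\label{eq:zeta}
\zeta(y,0)=0,\qquad\zeta(y,\Phi(y))\geq b(y)>0.
\end{equation}
Because $K$ is compact,
\[
\rho(x,y):=|b(x)-b(y)|+\max_{k\in K}|\zeta(x,k)-\zeta(y,k)|
\]
is a continuous pseudometric on $\Sigma$. A set whose distinct points are at $\rho$-distance at least $1/n$ is closed and discrete in $\Sigma$, and hence countable. Taking a maximal such set for each $n$ shows that $(\Sigma,\rho)$ is separable, and therefore Lindel\"of. So countably many of the balls $B_x:=\{y:\rho(x,y)<b(x)/2\}$ cover $\Sigma$.

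It remains to cover each $B_x$ by finitely many members of $\sU$. For $y\in B_x$, \eqref{eq:zeta} gives
\[
\zeta(x,\Phi(y))\geq b(x)-\rho(x,y)>b(x)/2.
\]
Thus $\Phi(B_x)$ lies in the compact set $\{k:\zeta(x,k)\geq b(x)/2\}$. This set does not contain $0$, so finitely many of the open sets $\{k:k_z>0\}$, $z\in\Sigma$, cover it. The corresponding sets $\{\varphi_z>0\}$ cover $B_x$, and each lies in a member of $\sU$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $\Sigma$ be Lindel\"of. If $\CS$ has the $\sigma$-property, then $\Sigma$ is exhaustible. If every member of $\CS$ is bounded, then $\Sigma$ is compact.
\end{lemma}

\begin{proof}
Given an open cover $\sU$, choose continuous functions $\varphi_1,\varphi_2,\dots$ with values in $[0,1]$ and no common zero, each vanishing outside a member of $\sU$. Then $g:=\sum_j2^{-j}\varphi_j$ is continuous and positive. Where $g>2^{-J}$, one of $\varphi_1,\dots,\varphi_J$ is positive. So for each $\varepsilon>0$ the set $\{g>\varepsilon\}$ is covered by finitely many members of $\sU$. If $1/g$ is bounded, $\sU$ has a finite subcover. This proves the second assertion, which is classical.

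For the first, construct such a function $g_n$ for each cover $\sU_n$. The $\sigma$-property gives $1/g_n\leq C_nH$. The open sets $O_n:=\{H<n\}$ increase to $\Sigma$, and $g_n>1/(nC_n)$ on $O_n$. So $O_n$ is covered by finitely many members of $\sU_n$.
\end{proof}

Together the three lemmas give the result we needed.

\begin{proposition}\label{prop:converse}
If (ii) holds, or if (iii) holds and $\Sigma$ is paracompact, then $\Sigma$ is exhaustible.\qed
\end{proposition}

\begin{example}[\emph{The compact factor cannot be omitted}]\label{ex:omega}
Let $\Sigma$ be the space $\omega_1$ of countable ordinals with the order topology. It is completely regular and not Lindel\"of. Nevertheless, every Kelvin-Planck theory on it has a Clausius-Duhem pair.

To see this, use Proposition \ref{prop:dual}(a) to choose, for each $\alpha<\omega_1$, an admissible pair $F_\alpha=(\eta_\alpha,\beta_\alpha)$ with $\beta_\alpha\geq1$ on $[0,\alpha]$. Put $G_\alpha(\xi):=F_\alpha(\min(\xi,\alpha))$. This is a bounded continuous map into $\R^2$ whose second component is at least $1$. We use two standard facts about stationary subsets of $\omega_1$ \cite[Chapter 8]{Jech}. A countable union of nonstationary sets is nonstationary, and a function with $\gamma(\alpha)<\alpha$ on a stationary set is constant on a stationary subset (Fodor's lemma).

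Let $S$ be a stationary set of nonzero limit ordinals, and let $\varepsilon>0$. For $\alpha\in S$, continuity at $\alpha$ gives $\gamma(\alpha)<\alpha$ such that $|G_\alpha(\xi)-G_\alpha(\gamma(\alpha))|<\varepsilon$ for all $\xi\geq\gamma(\alpha)$. On a stationary subset, $\gamma(\alpha)$ has a constant value $\gamma$. The space $\mathrm{C}([0,\gamma],\R^2)$ is separable, so on a further stationary subset the restrictions of the $G_\alpha$ to $[0,\gamma]$ are within $\varepsilon$ of one another. These $G_\alpha$ are within $3\varepsilon$ of one another on all of $\omega_1$.

Iterating, we get stationary sets $S_1\supset S_2\supset\cdots$ such that $\{G_\alpha:\alpha\in S_n\}$ has uniform diameter at most $1/n$. Hence there is a continuous $G=(\eta,\beta)$, with $\beta\geq1$, such that $G_{\alpha_n}\to G$ uniformly whenever $\alpha_n\in S_n$. Any process is supported in some interval $[0,\xi]$. Stationary sets are unbounded, so we can take all $\alpha_n>\xi$. Then $G_{\alpha_n}$ agrees on $[0,\xi]$ with the admissible pair $F_{\alpha_n}$, and in the limit the process satisfies \eqref{eq:CD} with $T=1/\beta$.
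\end{example}

\end{document}
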